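\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lf}{\mathfrak{L}}
\newcommand{\If}{\mathfrak{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{The exact loss of derivatives of splitting schemes\\
for discrete pseudo-differential operators}
\author{Claude}
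\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\dot x=i(A+B)x$, where $A$ and $B$ are Hermitian pseudo-differential matrices of orders $r>\rho$. For every splitting scheme with real coefficients and all $r,\rho$, we determine exactly how many derivatives are lost in the local and in the global error estimate, endpoints included. The estimates are uniform in the space discretization. When $r>1$ and $\rho>0$, the global error in $\ell^2$ requires strictly fewer derivatives than the local one, whereas in Sobolev spaces of positive index every scheme can diverge on smooth data. As an application, a scheme of order $k$ for the magnetic Schr\"odinger equation has full order in $L^2$ for data in $H^{k+\delta}$, $\delta>0$, instead of $H^{k+1}$, and this fails for $\delta=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

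A splitting scheme applied to unbounded operators reaches its order only on regular data. The number of derivatives that must be paid is usually read off from commutators, following Jahnke and Lubich \cite{JL}. Faou and Gr\'ebert \cite{FG} made this count systematic. They work with the pseudo-differential matrices of Chodosh \cite{Cho} and with a periodic version of them adapted to space discretizations. For Hermitian matrices of orders $r>\rho$ whose flows preserve Sobolev spaces, their Theorem 4.1 bounds the local errors of the Lie and Strang schemes with losses of $r+\rho-1$ and $2r+\rho-2$ derivatives. For a scheme of order $k$ they predict the loss $k(r-1)+\rho$ (Remark 4.2), and they indicate that global estimates follow by the classical argument (Remark 4.4).

The predicted local bound can be obtained from the commutator expansions of \cite{Th,DT,CSTWZ}, and we do not regard it as new. More recent works treat the Lie scheme for general unbounded generators \cite{BGLS}, local errors of Zassenhaus splittings \cite{BIK}, modified schemes with bounded $B$ \cite{BT}, and corrected schemes for Dirichlet conditions \cite{BHV}. These results give sufficient regularity conditions. They do not tell whether the commutator count is the true price.

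\medskip

In this paper we compute the true price, for every scheme and every pair of orders, under the hypotheses of \cite{FG} (see Theorems \ref{thm-loc} and \ref{thm-glob}). For the local error, $k(r-1)+\rho$ is optimal except for an explicit class of schemes and orders, where we find the smaller exact value. For the global error it is \emph{never} optimal when $r>1$ and $\rho>0$. In $\ell^2$ one then gains at least
\[
\min(\rho,\ r-1,\ r-\rho)
\]
derivatives, up to an endpoint, with no modification of the scheme. In the same range of orders, global estimates in Sobolev spaces of positive index fail in general, whatever the loss. They do hold, with the improved loss, if $\rho\le1$ and $A$ is diagonal or elliptic.

The exact losses are expressed through two classical notions: McLachlan's generalized order \cite{McL}, and its analogue up to conjugation, or \emph{processing} (see \cite{BCM}). That a conjugation removes all the error terms linear in $B$ is due to Wisdom, Holman and Touma \cite{WHT}; see \cite{Bag} for product formulas. Cancellations between time steps have also been used for the Lie scheme in \cite{Lay} and for rough potentials in \cite{BMW}. In Section \ref{upper} the conjugation is only a tool of the proof, and a negative power of the frequency plays the role of the small parameter. The lower bounds of Section \ref{lower} use transport operators and resonant step sizes (on the latter, see \cite{Fao}).

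Section \ref{appl} contains applications. One of them is the magnetic Schr\"odinger equation, for which the analysis of a three-term Lie splitting in \cite{COP} asks for two derivatives, as does \cite{FG} for the two-term one. We show that for the latter $1+\delta$ derivatives suffice and that one does not.

\medskip

Notations: $a\lesssim b$ and $a=O(b)$ stand for a bound by a constant multiple of $b$, and $a\simeq b$ for $a\lesssim b\lesssim a$. Constants never depend on the step size, the frequency or the grid. We set $a_+=\max(a,0)$.

\section{Splitting schemes for pseudo-differential matrices}

\subsection{Matrices and flows}

For $\xi\in\Z^d$ let $|\xi|=\sum|\xi_i|$ and $\jp\xi=1+|\xi|$. Let $\Lambda$ and $D_i$ be the diagonal matrices with entries $\jp\xi$ and $\xi_i$. The space $h^s$ has the norm $\|x\|_s=\|\Lambda^sx\|_{\ell^2}$, and $h^\infty=\bigcap_sh^s$. Functions on $\T^d$ are identified with their Fourier coefficients. A matrix $Y$ belongs to $\Ac_w$ if for all $\alpha\in\N^d$ and $N\in\N$
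\[
|\Delta^\alpha Y(\xi,\eta)|\le C_{\alpha,N}(1+|\xi|+|\eta|)^{w-|\alpha|}\jp{\xi-\eta}^{-N},
\]
where $\Delta_iY(\xi,\eta)=Y(\xi+e_i,\eta+e_i)-Y(\xi,\eta)$. The class $\Ac_w^{\rm per}$ consists of families of matrices indexed by $(\Z/K\Z)^d$, $K$ even, which satisfy the same bounds uniformly in $K$, $|\xi|$ being now the distance to $K\Z^d$. We use the following result of \cite[Lemmas 2.2, 3.6 and Propositions 2.3, 3.5]{FG}.

\begin{proposition}\label{calc}
A matrix of $\Ac_w$ is bounded from $h^s$ to $h^{s-w}$ for all $s\in\R$. The product and the commutator map $\Ac_w\times\Ac_{w'}$ continuously to $\Ac_{w+w'}$ and $\Ac_{w+w'-1}$ respectively. The same holds in $\Ac^{\rm per}$, uniformly in $K$.
\end{proposition}

\begin{lemma}\label{weight}
If $Y$ is in $\Ac_w$ or $\Ac_w^{\rm per}$, then $\|(\Lambda^sY\Lambda^{-s}-Y)x\|_0\lesssim\|x\|_{w-1}$. If moreover $Y$ is Hermitian, $w\le1$, and $Y_0$ is real and diagonal, then $\|e^{it(Y_0+Y)}x\|_s\le e^{C_s|t|}\|x\|_s$.
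\end{lemma}
\begin{proof}
We have $|\jp\xi^s\jp\eta^{-s}-1|\lesssim\jp\eta^{-1}\jp{\xi-\eta}^{|s|+2}$. So the entries of $\Lambda^sY\Lambda^{-s}-Y$ are $O(\jp\eta^{w-1}\jp{\xi-\eta}^{-d-1})$, and Young's inequality gives the first claim. Gronwall's lemma then gives the second one for the finite sections of $Y_0+Y$, whose flows converge on $h^\infty$ by Duhamel's formula.
\end{proof}

From now on $A\in\Ac_r$ and $B\in\Ac_\rho$ are Hermitian, and
\[
H=A+B,\qquad \nu=r-1,\qquad \gamma=r-\rho>0 .
\]
As in \cite{FG}, we assume that $A$, $B$, $H$ generate unitary groups such that, for all $s\ge0$,
\begin{equation}\label{H}
\sup_{|t|\le1}\big(\|e^{itA}\|_{\mathcal L(h^s)}+\|e^{itB}\|_{\mathcal L(h^s)}+\|e^{itH}\|_{\mathcal L(h^s)}\big)<\infty .
\end{equation}
In the periodic case this is assumed uniformly in $K$. The bound extends to $s<0$ by duality, and to all bounded time intervals. The flows are then smooth in $t$ on $h^\infty$, where all our computations take place.

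\subsection{Orders of a scheme}

For $0<\tau\le1$ let $U=e^{i\tau H}$. A \emph{scheme} is a product
\[
S=e^{ia_J\tau A}e^{ib_J\tau B}\cdots e^{ia_1\tau A}e^{ib_1\tau B},\qquad a_l,b_l\in\R,\quad\textstyle\sum a_l=\sum b_l=1 .
\]
With $c_l=a_1+\dots+a_{l-1}$ and $B(t)=e^{-itA}Be^{itA}$ we have, ordering the factors from right to left,
\begin{equation}\label{inter}
e^{-in\tau A}S^n=\prod_{j=0}^{n-1}\prod_{l=1}^J\exp\big(ib_l\tau B((j+c_l)\tau)\big).
\end{equation}
By Dirichlet's theorem there are integers $p\ge1$ for which all the $pc_l$ are arbitrarily close to $\Z$. Since $\sum b_l=1$, we can fix
\begin{equation}\label{Q}
\varpi\in2\pi\N^*\quad\text{such that}\quad Q:=\textstyle\sum_lb_le^{-i\varpi c_l}\ne0 .
\end{equation}

Consider now real formal series in two noncommuting letters $\f h,\f b$, and put $\f a=\f h-\f b$. A word has \emph{type} $(j,q)$ if it has length $j$ and contains $q$ letters $\f b$. Let $\Lf_{j,q}$ be the space of Lie polynomials of type $(j,q)$. Let $\If_{p,q}$ be the ideal of series with no word of type $(j,q')$ such that $j\le p$ and $q'\le q$. For the exponential $\f W$ of a Lie series we set
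\[
k_q(\f W)=\sup\{p:\ \f W-e^{\f h}\in\If_{p,q}\}=\sup\{p:\ \log\f W-\f h\in\If_{p,q}\}.
\]

\begin{definition}
Let $\f S=e^{a_J\f a}e^{b_J\f b}\cdots e^{a_1\f a}e^{b_1\f b}$. Its generalized orders and effective orders are, for $q\ge1$,
\[
k_q=k_q(\f S),\qquad m_q=\sup\{k_q(e^{\f X}\f Se^{-\f X}):\ \f X\text{ a Lie series}\}.
\]
Its order is $k=\min_qk_q$.
\end{definition}

Both sequences are nonincreasing, and $1\le k\le k_q\le m_q$. Moreover $k_1<\infty$. Indeed, otherwise the terms linear in $B$ in \eqref{inter} would give $\sum b_le^{-c_lz}=\int_0^1e^{-uz}du$ for all $z$, which contradicts \eqref{Q}. Lemma \ref{nf} below gives an algorithm for computing $m_q$, and shows that $m_1=\infty$.

\subsection{The exact losses}

Fix a scheme, the orders $\rho<r$, and $s\ge0$. We study the estimates
\begin{align}
\|(S-U)x\|_s&\le C\tau^{k+1}\|x\|_{s+\sigma},&&0<\tau\le\tau_0,\label{loc}\\
\|(S^n-U^n)x\|_s&\le C\tau^{k}\|x\|_{s+\sigma},&&0<\tau\le\tau_0,\quad n\tau\le T.\label{glob}
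\end{align}
We call $\sigma$ an \emph{admissible local loss} if, for every $d$ and every Hermitian pair in $\Ac_r\times\Ac_\rho$ satisfying \eqref{H}, estimate \eqref{loc} holds for some $C,\tau_0>0$. \emph{Admissible global losses} are defined likewise by \eqref{glob}, for every $T>0$. We set
\begin{gather*}
u_q=1-q\gamma-(k_q+1)(1-r)_+,\qquad
\beta_i=\max_{q\ge1}\min\Big\{u_q,\frac{k+i}{k_q+i}\,u_q\Big\}\quad(i=0,1),\\
\kappa=\max_{q\ge1}\max\Big\{0,\ \frac{1-q\gamma}{k_q},\ \frac{r-q\gamma}{m_q}\Big\},
\end{gather*}
with the convention $a/\infty=0$. Only finitely many $q$ matter in these maxima.

\begin{theorem}[local error]\label{thm-loc}
The admissible local losses are exactly the numbers
\[
\sigma\ge\sigma_{\rm loc}:=(k+1)(r-1)_++\beta_1 .
\]
\end{theorem}

\begin{theorem}[global error]\label{thm-glob}
The admissible global losses are exactly the following.
\begin{itemize}
\item[(i)] If $r\le1$: the numbers $\sigma\ge\beta_0$.
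\item[(ii)] If $r>1$ and $\rho\le0$: the numbers $\sigma\ge k(r-1)+\rho$.
\item[(iii)] If $r>1$, $\rho>0$ and $s=0$: the numbers such that
\[
\sigma\ge k(r-1+\kappa)\quad\text{and}\quad\sigma>k(r-1).
\]
\item[(iv)] If $r>1$, $\rho>0$ and $s>0$: none. In fact, for $d=2$ there are a pair satisfying \eqref{H} and $x\in h^\infty$ such that, with $\tau=1/n$, $\sup_n\|S^nx\|_s=\infty$ for all $s>0$.
\end{itemize}
If $0<\rho\le1<r$ and $A$ is diagonal or elliptic, then \eqref{glob} holds for all $s\ge0$ with the losses of (iii).
\end{theorem}

Here \emph{elliptic} means that $\|x\|_{pr}\simeq\sum_{j\le p}\|A^jx\|_0$ for each $p\in\N$. All the upper bounds are proved with $\tau_0=1$, and they also hold in $\Ac^{\rm per}$ with constants independent of $K$. These statements go beyond Theorem 4.1 and Remark 4.2 of \cite{FG} as follows.
\begin{itemize}
\item We always have $\sigma_{\rm loc}\le k(r-1)+\rho$. The inequality is strict exactly when $k_1>k$ and $\min(r,r-\rho)<1$.
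\item In case (iii), $m_1=\infty$ gives
$k\kappa\le\max(0,1-\gamma,r-2\gamma)=\rho-\min(\rho,r-1,r-\rho)$.
This is the gain announced in the introduction.
\item By (iv), hypothesis \eqref{H} alone does not allow one to pass from local to global estimates in $h^s$.
\end{itemize}

\section{Error bounds}\label{upper}

The arguments of this section apply without change to $\Ac$ and to $\Ac^{\rm per}$.

\subsection{Normal form of a scheme}

We first check that a single conjugation realizes all the effective orders, up to any given length.

\begin{lemma}\label{nf}
Let $N\ge2$. There is a finite product $\f P$ of factors $e^{\f X}$, each with $\f X\in\Lf_{j,q}$ for some $q\ge1$ and $j\ge k_q$, such that
\[
\log(\f P\f S\f P^{-1})=\f h+\sum_{j\ge2,\,q\ge1}\f R_{j,q},\qquad\f R_{j,q}\in\Lf_{j,q},
\]
and no nonzero $\f R_{j,q}$ with $j\le N$ lies in $[\f h,\Lf_{j-1,q}]$. For any such $\f P$,
\begin{equation}\label{pq}
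\min(N,m_q)\le k_q(\f P\f S\f P^{-1})\le m_q\qquad\text{for all }q .
\end{equation}
\end{lemma}
\begin{proof}
We treat the lengths $j=2,\dots,N$ in turn. If a nonzero component of the current logarithm equals $[\f h,\f X]$ with $\f X\in\Lf_{j-1,q}$, we conjugate by $e^{\f X}$. This removes the component, and otherwise only adds words of length $>j$ with at least $q$ letters $\f b$. The property that all the error components satisfy $j>k_q$ is therefore preserved. In particular $j-1\ge k_q$.

The upper bound in \eqref{pq} follows from the definition of $m_q$ and the Baker--Campbell--Hausdorff formula. Let $p=\min(N,m_q)$. For the same reasons, there is a Lie series $\f Y$ with
\[
\log(\f P\f S\f P^{-1})\equiv e^{\ad_{\f Y}}\f h\mod\If_{p,q}.
\]
Replacing $e^{\f Y}$ by $e^{\f Y}e^{c\f h}$, we may assume $\f Y_{1,0}=0$. Suppose $\f Y\notin\If_{p-1,q}$, and choose $\f Y_{j,q'}\ne0$ with $q'\le q$ and $j$ minimal, so that $j<p$. Then $\f R_{j+1,q'}=[\f Y_{j,q'},\f h]$. This is nonzero by Lemma \ref{lie}(i), a contradiction. Hence $\f Y\in\If_{p-1,q}$, and $e^{\ad_{\f Y}}\f h\equiv\f h$ modulo $\If_{p,q}$.
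\end{proof}

Since $\Lf_{j,1}=\R\,\ad_{\f h}^{j-1}\f b$, we have $\f R_{j,1}=0$ for $j\le N$. Thus $m_1=\infty$.

\subsection{Expansion of the defect}

We write $Y=\Oc(j,w)$ if $\|Yx\|_s\le C_s\tau^j\|x\|_{s+j\nu+w}$ for all $s\in\R$. The indices add under composition, and the flows in \eqref{H} are $\Oc(0,0)$ for bounded times. For a Lie polynomial $\f Z$ we denote by $Z$ its value at $\f h=i\tau H$, $\f b=i\tau B$. It is skew-Hermitian. By Proposition \ref{calc},
\[
\f Z\in\Lf_{j,q}\quad\Longrightarrow\quad\tau^{-j}Z\in\Ac_{j\nu+1-q\gamma}\quad\text{and}\quad Z=\Oc(j,1-q\gamma).
\]

When $\nu>0$, let $\Pi$ be the projector on the modes $\tau\jp\xi^\nu\le1$. Then $1-\Pi=\Oc(M,0)$ for all $M\ge0$. For $\f X\in\Lf_{j,q}$ put $\tilde X=\Pi X\Pi$. By Lemma \ref{weight}, $\Lambda^s\tilde X\Lambda^{-s}-\tilde X$ is bounded on $\ell^2$ uniformly in $\tau$. Using Gronwall's lemma we get, for $|t|\le1$ and $M\ge0$,
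\begin{equation}\label{trunc}
e^{t\tilde X}=\Oc(0,0),\qquad e^{t\tilde X}-1=\Oc(j,1-q\gamma),\qquad X-\tilde X=\Oc(j+M,1).
\end{equation}
Let $P$ be the unitary operator obtained from $\f P$ by replacing each $e^{\f X}$ by $e^{\tilde X}$. We treat two cases together:
\begin{itemize}
\item the \emph{plain case}: $\f P=1$, $P=1$, $N=k_1+1$ and $w_0=1-\gamma$;
\item the \emph{processed case}: $\nu>0$, $N\ge2$ is arbitrary, $\f P$ is given by Lemma \ref{nf}, and $w_0=2$.
\end{itemize}
We set $\hat S=PSP^{-1}$ and $p_q=k_q(\f P\f S\f P^{-1})$. Write
\[
\f W=e^{-\f h}\f P\f S\f P^{-1}=\prod_le^{\f Y_l},\qquad W=U^{-1}\hat S=\prod_le^{\tilde Y_l},
\]
where $\f Y_l$ has length $j_l$, $\tilde Y_l=\Pi Y_l\Pi$ for the factors of $P^{\pm1}$, and $\tilde Y_l=Y_l$ for the others. For $\theta\in[0,1]$, define $\f W(\theta)$ and $W(\theta)$ by multiplying the $l$-th exponent by $\theta^{j_l}$. Since $\f W-1\in\If_{p_q,q}$ for all $q$, and $\f W=1$ when $\f b=0$,
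\[
\f W'(\theta)\f W(\theta)^{-1}=\sum_{q\ge1}\sum_{j>p_q}\theta^{j-1}\f E_{j,q},\qquad\f E_{j,q}\in\Lf_{j,q}.
\]
The next lemma is the usual defect expansion (compare \cite{DT,CSTWZ}), with the types and the cutoffs kept track of. It is essential that $w_0$ does not depend on $N$.

\begin{lemma}\label{defect}
Call remainder a finite sum of terms $\Oc(j,w_0)$ with $j>N$. Uniformly in $\theta$,
\[
W'(\theta)W(\theta)^{-1}=\sum_{q\ge1}\ \sum_{p_q<j\le N}\theta^{j-1}E_{j,q}+\text{remainder}.
\]
Hence $\hat S-U$ is a finite sum of terms $\Oc(j,1-q\gamma)$ with $p_q<j\le N$, plus a remainder.
\end{lemma}
\begin{proof}
The left-hand side is the sum over $l$ of $j_l\theta^{j_l-1}\tilde Y_l$, conjugated by the factors of $W(\theta)$ to its left. By \eqref{H} and \eqref{trunc}, these conjugations preserve remainders, and $\tilde Y_l-Y_l$ is a remainder. For a Lie polynomial $\f Z$ of given length and $Y=Y_l$ we have
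\[
e^{t\tilde Y}Ze^{-t\tilde Y}=Z+\int_0^te^{u\tilde Y}\big([Y,Z]+[\tilde Y-Y,Z]\big)e^{-u\tilde Y}du .
\]
The term $[\tilde Y-Y,Z]$ vanishes in the plain case. In the processed case it is a remainder, by \eqref{trunc} with $M=N$. We apply the same identity to $[Y,Z]$, and so on, until the length $j$ exceeds $N$. A Lie polynomial of length $j\ge2$ has a letter $\f b$ in each word, so its value is $\Oc(j,1-\gamma)$. The last term is therefore a remainder. Thus each conjugation is given by its formal series truncated at length $N$, up to a remainder. This proves the first claim. The second follows from $\hat S-U=U\int_0^1W'(\theta)\,d\theta$.
\end{proof}

\subsection{Local error}

Let $\lambda\ge1$ be a frequency variable and $\eps=\tau\lambda^\nu$. We call $\phi(\tau,\lambda)$ a \emph{majorant} of $Y$ if $\|Yx\|_s\lesssim\|\phi(\tau,\Lambda)x\|_s$. A term $\Oc(j,w)$ has the majorant $\eps^j\lambda^w$. The minimum of two majorants is a majorant, as one sees by splitting $x$ according to which of them is smaller.

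By the plain case of Lemma \ref{defect},
\begin{equation}\label{plain}
S-U\ \text{ is a finite sum of terms }\ \Oc(j,1-q\gamma),\quad j>k_q .
\end{equation}
It also has the majorant $1$. Comparing $S$ and $U$ with $e^{i\tau A}$ by Duhamel's formula gives a third majorant, $\tau\lambda^\rho=\eps\lambda^{1-\gamma}$. For $0<z\le1$ and $i=0,1$ we have
\begin{equation}\label{elem}
\min\{1,z^{k_q+i}\lambda^{u_q}\}\le z^{k+i}\lambda^{\beta_i}.
\end{equation}
This is clear if $u_q\le0$. Otherwise use $\min(1,a)\le a^{(k+i)/(k_q+i)}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-loc}]
If $\eps\le1$, put $z=\tau\lambda^{\nu_+}\le1$. Each term of \eqref{plain} contributes at most $\eps^{k_q+1}\lambda^{1-q\gamma}=z^{k_q+1}\lambda^{u_q}$, and \eqref{elem} gives the bound $z^{k+1}\lambda^{\beta_1}=\tau^{k+1}\lambda^{\sigma_{\rm loc}}$. If $\eps>1$, then $\nu>0$ and $u_1=1-\gamma$, so that
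\[
\min\{1,\eps\lambda^{1-\gamma}\}\le\eps^{k+1}\lambda^{\min(0,u_1)}\le\tau^{k+1}\lambda^{\sigma_{\rm loc}}.\qedhere
\]
\end{proof}

\subsection{Global error}

\begin{lemma}\label{stab}
The powers $S^n$, $n\tau\le T$, are uniformly bounded on $h^s$ in each of the following cases: $s=0$; $r\le1$; $\rho\le0$; $\rho\le1<r$ and $A$ is diagonal or elliptic.
\end{lemma}
\begin{proof}
For $s=0$, $S$ is unitary. If $r\le1$, or if $\rho\le1$ and $A$ is diagonal, apply Lemma \ref{weight} to each factor. If $\rho\le0$, then $B(t)$ is bounded on $h^s$ for bounded $t$, and we use \eqref{inter}. If $A$ is elliptic, the norm $(\sum_{j\le p}\|A^jx\|_0^2)^{1/2}$ is preserved by $e^{itA}$. It grows at most by a factor $e^{C|t|}$ under $e^{itB}$, because $[A^j,B]\in\Ac_{jr}$. We conclude by interpolation.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm-glob}]
Lemma \ref{stab} applies in all the cases concerned, and $\hat S^n=PS^nP^{-1}$ is then bounded too. In the identity
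\begin{equation}\label{tele}
\hat S^n-U^n=\sum_{l<n}\hat S^{n-1-l}(\hat S-U)U^l
\end{equation}
we have $U^l=\Oc(0,0)$. So each term $\Oc(j,w)$ of $\hat S-U$ contributes the majorant $\tau^{-1}\eps^j\lambda^w=\eps^{j-1}\lambda^{w+\nu}$.

In case (i), \eqref{plain} gives for $S^n-U^n$ a finite sum of majorants $\tau^{k_q}\lambda^{u_q}$. Stability gives the majorant $1$, and we apply \eqref{elem} with $z=\tau$ and $i=0$. In case (ii) we have $\gamma>1$, so $\sigma_{\rm loc}=k\nu+\rho$, and we insert \eqref{loc} in \eqref{tele}.

For (iii) and the last assertion of the theorem, write $\sigma=k(\nu+\kappa')$ with $\kappa'\ge\kappa$ and $\kappa'>0$. We use the processed case, with $N>k$ and $N\kappa'\ge r+1$. We have
\[
S^n-U^n=S^n(1-P^{-1})+(P^{-1}-1)U^n+P^{-1}(\hat S^n-U^n).
\]
We estimate the first two terms by \eqref{trunc}, and the third by Lemma \ref{defect}, \eqref{pq} and \eqref{tele}. For $\eps\le1$, the resulting majorant is bounded by a multiple of the finite sum
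\[
\sum_q\eps^{k_q}\lambda^{1-q\gamma}+\sum_{q:\,m_q<N}\eps^{m_q}\lambda^{r-q\gamma}+\eps^N\lambda^{r+1}.
\]
Put $z=\eps\lambda^{\kappa'}$. If $z\le1$, these terms are at most $z^{k_q}$, $z^{m_q}$ and $z^N$, hence at most $z^k=\tau^k\lambda^\sigma$. If $z>1$, we use the majorant $1\le z^k$.
\end{proof}

\begin{remark}
For the upper bound in (iii), the bounds \eqref{H} on $e^{itA}$ and $e^{itB}$ can be dropped: any self-adjoint extensions of $A$ and $B$ from $h^\infty$ will do. Indeed, let $\tilde S$ be the scheme built on $\Pi A\Pi$ and $\Pi B\Pi$. These matrices satisfy \eqref{trunc} with $j=1$, $q=0$ after multiplication by $i\tau$, so Lemma \ref{defect} applies to $P\tilde SP^{-1}$. Duhamel's formula and unitarity give $\|(S-\tilde S)x\|_0\lesssim\tau^{N+1}\|x\|_{(N+1)\nu+1}$, which for $s=0$ is as good as a remainder.
\end{remark}

\section{Optimality}\label{lower}

\subsection{Accumulation of the leading defect}

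Let $\chi,\tilde\chi$ be smooth real functions on $\R^d$. In terms of the Euclidean norm, $\chi=1$ near the unit sphere and is supported in $\Gamma=\{\frac12\le|\xi|_2\le2\}$, while $\tilde\chi=1$ on $\Gamma$ and is supported in $\{\frac13\le|\xi|_2\le3\}$. From now on $\lambda$ runs over $10,10^2,10^3,\dots$ We set
\[
\chi_\lambda=\chi(D/\lambda),\qquad V_\lambda=\ell^2(\lambda\Gamma\cap\Z^d),\qquad H_0=\sum_\lambda\lambda^\nu\tilde\chi(D/\lambda)D_1\in\Ac_r .
\]
The pairs in this subsection and the next preserve each $V_\lambda$ and are diagonal on the remaining modes, so they satisfy \eqref{H}. We write $\|\cdot\|_{V_\lambda}$ for the operator norm on $V_\lambda$. Whatever $s$ is, \eqref{loc} and \eqref{glob} imply respectively
\begin{equation}\label{test}
\|S-U\|_{V_\lambda}\lesssim\tau^{k+1}\lambda^\sigma,\qquad\|S^n-U^n\|_{V_\lambda}\lesssim\tau^k\lambda^\sigma .
\end{equation}

\begin{lemma}\label{acc}
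Let $t\ge(1-r)_+$, with $t>0$ in the processed case. Let
\[
\alpha=\max_{q\ge1}\big(1-q\gamma-(p_q+1)t\big),
\]
let $q$ be the largest index attaining the maximum, and let $j=p_q+1\ge2$. Assume that $j\le N$ and $w_0-(N+1)t\le\alpha$, which is automatic in the plain case. Then there are a pair $(A,B)$, a constant $c_0>0$ and an integer $\ell_1$, equal to $0$ in the processed case, with the following property. If $0<c\le c_0$, $\lambda\ge\lambda_0(c)$, $\eps=\tau\lambda^\nu=c\lambda^{-t}$ and $\delta=c^j\lambda^\alpha$, then
\[
\|\hat S^n-U^n\|_{V_\lambda}\ge c_0n\delta\qquad\text{whenever }n\delta\le c_0\text{ and }n\eps|\ell_1|\le1 .
\]
\end{lemma}
\begin{proof}
Set $p_0=\infty$. We have $p_{q-1}>p_q$, since otherwise $q-1$ would give a larger value. Hence $\log(\f P\f S\f P^{-1})\equiv\f h+\f R$ modulo $\If_{j,q}$, with $0\ne\f R\in\Lf_{j,q}$. It follows that $\f W\equiv1+\f R$ and $\f E_{j,q}=j\f R$. In the processed case, $\f R\notin[\f h,\Lf_{j-1,q}]$.

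Lemma \ref{lie} provides a real trigonometric vector field $v$ on some $\T^d$ such that $z=\f R(\partial_1,v)$ has a nonzero Fourier coefficient, say $\hat z(\ell)\cdot e_a\ne0$. In the processed case, $\ell_1=0$. The operator $L_v=v\cdot\nabla+\frac12\operatorname{div}v$ has the skew-Hermitian banded matrix $\frac i2\hat v(\xi-\eta)\cdot(\xi+\eta)$, and $[L_v,L_{v'}]=L_{[v,v']}$. We take
\[
iB=\sum_\lambda\lambda^{\rho-1}\chi_\lambda L_v\chi_\lambda\in\Ac_\rho,\qquad A=H_0-B .
\]
On $V_\lambda$ we have $i\tau H=\eps\partial_1$ and $i\tau B=\eps\lambda^{-\gamma}\chi_\lambda L_v\chi_\lambda$. For large $\lambda$ the cutoffs play no role near the mode $\lambda e_a$, so
\begin{equation}\label{entry}
|R(\lambda e_a+\ell,\lambda e_a)|=\eps^j\lambda^{-q\gamma}|\hat z(\ell)\cdot(\lambda e_a+\ell/2)|\simeq\delta .
\end{equation}

Any other term $E_{j',q'}$ of Lemma \ref{defect} has norm $O(c^{j'}\lambda^{1-q'\gamma-j't})$ on $V_\lambda$. The exponent of $\lambda$ is at most $\alpha$. If it equals $\alpha$, then $q'\le q$, and so $j'>j$ because $p_{q-1}\ge j$. Thus all these terms are $O(c\delta)$ for $\lambda\ge\lambda_0(c)$. By our assumptions, so is the remainder. The constants do not depend on $c$. Integrating in $\theta$, we find on $V_\lambda$ first $W(\theta)=1+O(\delta)$, and then $W=1+R+O(c\delta+\delta^2)$. Therefore
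\[
U^{-n}\hat S^n=\prod_{l<n}U^{-l}WU^l=1+\sum_{l<n}U^{-l}RU^l+O(cn\delta+n^2\delta^2).
\]
In the last sum, the entry \eqref{entry} is multiplied by $\sum_{l<n}e^{-il\eps\ell_1}$, whose modulus is at least $n/2$. The result follows for $c_0$ small.
\end{proof}

In the following proofs $c$ is small and fixed, $\lambda\to\infty$, and $T_0=1/(1+|\ell_1|)$.

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm-loc} and \ref{thm-glob}(i)]
Let $i=1$ for the local error and $i=0$ for the global one. Put $t'=(\beta_i)_+/(k+i)$. By the definition of $\beta_i$,
\[
\max_q\big(u_q-(k_q+i)t'\big)=\min(\beta_i,0)=\beta_i-(k+i)t' .
\]
We apply the plain case of Lemma \ref{acc} with $t=(1-r)_++t'$. Then $\tau=c\lambda^{-\nu_+-t'}$ and $\alpha=\max_q(u_q-(k_q+1)t')$.

For the local error take $n=1$. We have $\alpha=\beta_1-(k+1)t'\le0$, and \eqref{test} gives $\alpha\le\sigma-(k+1)(\nu_++t')$. This is $\sigma\ge\sigma_{\rm loc}$.

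For the global error with $\nu\le0$ take $n=\lfloor T_0/\tau\rfloor$. Then $n\eps|\ell_1|\le1$, and $n\delta\simeq c^{j-1}\lambda^{\beta_0-kt'}$ is small. Now \eqref{test} gives $\sigma\ge\beta_0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm-glob}(iii) when $\kappa>0$]
Take $t=\kappa$, so that $\tau=c\lambda^{-\nu-\kappa}$. By \eqref{test}, it suffices to find $n\le1/\tau$ for which $\|S^n-U^n\|_{V_\lambda}$ stays bounded below.

If $\kappa=(1-q\gamma)/k_q$ for some $q$, we use the plain case. Then $\alpha=-\kappa$, and $n=\lfloor T_0/\eps\rfloor$ gives $n\delta\simeq c^{j-1}$, as required.

Otherwise $1-q\gamma<k_q\kappa$ for all $q$. We use the processed case with $N\kappa\ge r+1$. By \eqref{pq}, $r-q\gamma-p_q\kappa\le0$ for all $q$. Equality is attained, and only at indices with $p_q=m_q<N$. Thus $\alpha=-\nu-\kappa$, $j\le N$ and $2-(N+1)\kappa\le\alpha$. With $n=\lfloor1/\tau\rfloor$, Lemma \ref{acc} gives $\|\hat S^n-U^n\|_{V_\lambda}\gtrsim c^{j-1}$. Finally, by \eqref{trunc},
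\[
\|\hat S^n-S^n\|_{V_\lambda}\le2\|P-1\|_{V_\lambda}\lesssim\max_q\lambda^{1-q\gamma-k_q\kappa}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Resonant step sizes}

\begin{proof}[Proof of the remaining lower bounds in Theorem \ref{thm-glob}(ii), (iii)]
If $\rho\le0$, let $\ell=1$ and $\mu=\lambda^\rho$. If $\rho>0$, let $\ell=\log_{10}\lambda$ and $\mu=1$. Take
\[
A=H_0,\qquad B=\sum_\lambda2\mu\,\chi_\lambda\cos(\ell x_1)\chi_\lambda .
\]
We have $B\in\Ac_\rho$; for $\rho>0$ this is because every power of $\ell$ is $O(\lambda^\rho)$. Choose $\tau=\varpi/(\ell\lambda^\nu)$ and let $t=n\tau\le1$. By \eqref{inter} and Duhamel's formula, on $V_\lambda$,
\[
e^{-itA}(S^n-U^n)=i\tau\sum_{j<n}\sum_lb_lB((j+c_l)\tau)-i\int_0^tB(u)\,du+O(t^2\mu^2).
\]
For large $\lambda$, the entry $((\lambda+\ell)e_1,\lambda e_1)$ of $B(u)$ is $\mu e^{-i\varpi u/\tau}$. The same entry of the right-hand side is therefore $it\mu Q+O(t^2\mu^2)$. Taking $t$ close to a small fixed number, we get from \eqref{Q} and \eqref{test}
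\[
\mu\lesssim\ell^{-k}\lambda^{\sigma-k\nu}.
\]
This gives $\sigma\ge k\nu+\rho$ if $\rho\le0$, and $\sigma>k\nu$ if $\rho>0$.
\end{proof}

\subsection{Growth of Sobolev norms}

We now prove Theorem \ref{thm-glob}(iv). The flow of $A$ will move energy inside dyadic strips, separated by barriers. The matrix $B$ opens the barriers. A fast rotation averages $B$ out of the exact flow, but not out of the scheme.

\medskip\noindent\emph{Step 1: the matrices.}
Let $d=2$, let $M$ run over the numbers $10^{3^j}$, $j\ge1$, and put
\[
\Omega_M(a)=\{\xi:\ 2^M/a\le\xi_1\le a2^{M^2},\ |\xi_2|\le a\xi_1\}.
\]
Choose real cutoffs $\chi_M$, equal to $1$ on $\Omega_M(16)$ and supported in $\Omega_M(32)$, and $\tilde\chi_M$, equal to $1$ on $\Omega_M(32)$ and supported in $\Omega_M(64)$. We take their derivatives of order $j$ to be $O(|\xi|^{-j})$ uniformly in $M$, and view them as diagonal matrices. The sets $\Omega_M(64)$ are disjoint. For $\zeta\ge1$ let
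\begin{gather*}
f(\zeta)=\zeta\sin(\pi\log_2\zeta),\qquad\mu=M^5,\qquad g=\sqrt{f^2+\mu^2},\qquad y(\zeta)=\int_{2^M}^\zeta\frac{du}{g(u)},\\
L=\tfrac12y(2^{M^2}),\qquad\tau=M^{-20},\qquad\omega=\varpi/\tau .
\end{gather*}
Since $|f(\zeta)|\gtrsim\operatorname{dist}(\zeta,2^\N)$, the integral of $1/g$ over $[2^j,2^{j+1}]$ is $O(j)$. Hence $L\lesssim M^4$. Let $T_i$ be the shift sending the mode $\xi$ to $\xi+e_i$, and $\Jc=f(D_1)T_1+T_1^*f(D_1)$. We define
\begin{gather*}
G=L\chi_M\Jc\chi_M,\qquad B^+=\frac{iL\mu}{2Q}\,\chi_MT_2(T_1-T_1^*)\chi_M,\qquad B^-=(B^+)^*,\\
A=\sum_M(\omega\tilde\chi_MD_2+G),\qquad B=\sum_M(B^++B^-).
\end{gather*}
The matrices $G/L$ are bounded in $\Ac_1$, and the $B^\pm/(L\mu)$ are bounded in $\Ac_0$. Since $M\lesssim\log\jp\xi$ on $\Omega_M(64)$, we have $A\in\Ac_r$ for all $r>1$ and $B\in\Ac_\rho$ for all $\rho>0$.

\medskip\noindent\emph{Step 2: hypothesis \eqref{H}.}
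For $B$ we use Lemma \ref{weight}. For $A$ and $H$ it suffices to work on the finite-dimensional invariant spaces $V_M=\ell^2(\Omega_M(32)\cap\Z^2)$. There $A=\omega D_2+G$, and the two terms commute. Since $f(2^j)=0$, $G$ preserves the strips $2^j\le\xi_1<2^{j+1}$, on which $\jp\xi\simeq2^j$. So $e^{itG}$ and $e^{itA}$ are bounded on $h^s$ uniformly in $t$ and $M$. On $V_M$,
\begin{equation}\label{osc}
B(t)=\sum_\pm e^{\mp i\omega t}B^\pm(t),\qquad B^\pm(t)=e^{-itG}B^\pm e^{itG}.
\end{equation}
By Proposition \ref{calc}, $B^\pm(t)=O(M^9)$ and $\partial_tB^\pm(t)=O(M^{13})$ in $\mathcal L(h^s)$. The operator $Z(t)=e^{-itA}e^{itH}$ satisfies $Z(t)=1+i\int_0^tB(u)Z(u)\,du$. One integration by parts gives, in $\mathcal L(h^s)$,
\[
\sup_{|t|\le1}\|Z(t)\|\le1+C_s\,\omega^{-1}M^{18}\sup_{|t|\le1}\|Z(t)\| .
\]
As $\omega^{-1}M^{18}\to0$, the supremum is at most $2$ for all but finitely many $M$. This proves \eqref{H}.

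\medskip\noindent\emph{Step 3: the equation followed by the scheme.}
On $V_M$ we have $e^{i\tau A}=e^{i\tau G}$. Let
\[
\bar B=QB^++\overline QB^-=iL\mu\,\chi_M\frac{T_2+T_2^*}2(T_1-T_1^*)\chi_M .
\]
By \eqref{inter}, \eqref{osc} and Duhamel's formula, both $S$ and $e^{i\tau(G+\bar B)}$ are equal to $e^{i\tau G}(1+i\tau\bar B)+O(\tau^2M^{18})$ on $V_M$. They are unitary, so
\begin{equation}\label{avg}
\|S^{1/\tau}-e^{i(G+\bar B)}\|_{V_M}\lesssim M^{-2}.
\end{equation}

\medskip\noindent\emph{Step 4: a travelling wave.}
In the variable $\xi_1$, the tridiagonal matrix $\Jc+i\mu(T_1-T_1^*)$ has subdiagonal entries $f(\xi_1)+i\mu$. Hence it equals $\Theta\Jc'\Theta^*$, where $\Theta$ is diagonal and unitary and $\Jc'=g(D_1)T_1+T_1^*g(D_1)$. Fix a real $F\in C_c^\infty((0,1))$ with $\int F^2=1$, and set
\[
\Psi(t,\zeta)=g(\zeta)^{-1/2}F(y(\zeta)-2Lt),\qquad\psi(t,\xi_1)=i^{\xi_1}\Psi(t,\xi_1+\tfrac12),\qquad0\le t\le1 .
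\]
For $\zeta\ge2^M$ we have $g\le2\zeta$, and so $y(8\zeta)-y(\zeta)>1$. Thus $\Psi(t,\cdot)$ is supported in $[2^M,2^{M^2+3}]$. Its support lies below $2^{M+3}$ for $t=0$ and above $2^{M^2}$ for $t=1$.

We have $g\ge\mu$, $|g'|\lesssim1$ and $|gg''|=|f'^2+ff''-g'^2|\lesssim1$. Consequently $|\partial_\zeta^j\Psi|\lesssim g^{-1/2-j}$ for $j\le2$. With $\zeta=\xi_1+\frac12$, Taylor's formula gives
\begin{align*}
i^{-\xi_1}(\partial_t-iL\Jc')\psi&=\partial_t\Psi+L\big[g(\zeta+\tfrac12)\Psi(\zeta+1)-g(\zeta-\tfrac12)\Psi(\zeta-1)\big]\\
&=\partial_t\Psi+L(2g\partial_\zeta\Psi+g'\Psi)+O(Lg^{-3/2})=O(Lg^{-3/2}).
\end{align*}
The support of $\Psi(t,\cdot)$ has length at most $1$ in the variable $y$. So the sum of $1/g$ over the half-integers within distance $1$ of it is $O(1)$. It follows that
\[
\|(\partial_t-iL\Jc')\psi\|_0\lesssim L/\mu\lesssim1/M,\qquad\|\psi(t)\|_0^2=\int\Psi^2d\zeta+O(1/\mu)=1+O(1/\mu).
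\]

Let $\varphi(\xi_2)$ be $2^{-M/2}$ times the indicator of $1\le\xi_2\le2^M$, so that $\|(T_2^{\pm1}-1)\varphi\|_0\lesssim2^{-M/2}$. The sequence $x_M(t)=\Theta\psi(t)\otimes\varphi$ is supported well inside $\Omega_M(16)$. Therefore
\[
\|(\partial_t-i(G+\bar B))x_M\|_0\lesssim1/M+L\mu2^{-M/2}.
\]
With \eqref{avg}, this gives $\|S^{1/\tau}x_M(0)-x_M(1)\|_0\to0$. By the support properties, $\|S^{1/\tau}x_M(0)\|_s\gtrsim2^{sM^2}$ for large $M$, while $\|x_M(0)\|_\sigma\lesssim2^{\sigma M}$ for each $\sigma\ge0$. Hence $x=\sum_M2^{-M^{3/2}}x_M(0)$ belongs to $h^\infty$. As the spaces $V_M$ are invariant and orthogonal,
\[
\|S^{1/\tau}x\|_s\gtrsim2^{sM^2-M^{3/2}}\longrightarrow\infty\qquad(\tau=M^{-20},\ s>0).
\]
This completes the proof of Theorem \ref{thm-glob}.\qed

\begin{remark}\label{dim}
The resonant examples exist in every dimension, and so does the pair of Lemma \ref{acc} when $q\le2$. For $q\ge3$ we use $d=q+2$, and we do not claim optimality in each fixed lower dimension.
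\end{remark}

\section{Applications}\label{appl}

\subsection{The Lie and Strang schemes}

For the Strang scheme,
\[
\log(e^{\f b/2}e^{\f a}e^{\f b/2})=\f h+\tfrac1{12}[\f h,[\f h,\f b]]+\tfrac1{24}[\f b,[\f b,\f h]]+\cdots .
\]
So $k_q=2$ for all $q$. Since $\Lf_{2,2}=0$, Lemma \ref{nf} gives $m_q=2$ for $q\ge2$. The Lie scheme has $k_q=1$. Being conjugate to the Strang scheme, it has the same $m_q$. For $r>1$ and $\rho>0$ the exact losses are therefore the following, in every dimension by Remark \ref{dim}.
\begin{center}
\begin{tabular}{l|c|c}
&local&global in $\ell^2$\\\hline
Lie&$r+\rho-1$&$\max(r-1,\ \rho,\ \rho+r/2-1)$\\
Strang&$2r+\rho-2$&$\max(2r-2,\ r+\rho-1,\ r+2\rho-2)$
\end{tabular}
\end{center}
The global value is itself admissible exactly when it is strictly larger than the first entry of the maximum.

\subsection{Convergence without loss}

By Theorem \ref{thm-glob}, $\sigma=0$ is an admissible global loss in exactly two cases: when $r>1$ and $\rho\le-k(r-1)$, and when
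\[
r\le1\quad\text{and}\quad(k_q+1)(1-r)+q(r-\rho)\ge1\ \text{ for all }q\ge1 .
\]
The second condition is weaker than the condition $\rho\le k(1-r)$ underlying \cite[Remark 4.3]{FG}. For instance, let $r=\frac34$, and take a second order scheme of \cite{McL} with $(k_1,k_2)=(4,2)$. It converges without loss exactly for $\rho\le\frac58$, instead of $\rho\le\frac12$.

\subsection{The magnetic Schr\"odinger equation}

On $\T^d$ let $A=-\Delta$ and $B=g\cdot D+D\cdot g+V$, where the vector field $g$ and the potential $V$ are now arbitrary, smooth and real. Here $r=2$ and $\rho=1$, and the local loss is $k+1$.

\begin{proposition}
For every scheme of order $k$ and all $s\ge0$, $\delta>0$, $T>0$,
\[
\|(S^n-e^{in\tau(A+B)})u\|_{H^s}\le C\tau^k\|u\|_{H^{s+k+\delta}},\qquad n\tau\le T .
\]
The same holds, uniformly in the mesh, for the finite difference Laplacian and any Hermitian family in $\Ac_1^{\rm per}$. If $d=1$ and $g$ is real analytic but not a trigonometric polynomial, the estimate fails for $s=\delta=0$.
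\end{proposition}
\begin{proof}
Hypothesis \eqref{H} follows from Lemma \ref{weight}, and $\kappa=0$. The finite difference Laplacian is diagonal and belongs to $\Ac_2^{\rm per}$, see \cite[Section 3.2]{FG}. So the estimate is a case of Theorem \ref{thm-glob}.

For the last claim, fix $\ell\ge1$ with $\hat g(\ell)\ne0$. Put $\eps=\varpi/\ell$ and $\tau=\eps/(2\lambda)$. Conjugation by $e^{i\lambda x}$ turns $\tau A$ into $\tau\lambda^2+\eps D+\tau A$, and $\tau B$ into $\eps g+\tau B$. The scalar $\tau\lambda^2$ produces the same phase in $S$ and in $U$. By Duhamel's formula, the terms $\tau A$ and $\tau B$ disappear in the strong limit $\lambda\to\infty$. The limiting flows are explicit, and $e^{i\ell\eps D}=1$. For each fixed $n$ we obtain
\begin{gather*}
\|(S^{n\ell}-U^{n\ell})e^{i\lambda x}\|_0\longrightarrow\|e^{in\Phi}-1\|_0,\\
\Phi(x)=\eps\sum_{j<\ell}\sum_lb_l\,g(x-(j+c_l)\eps)-\varpi\hat g(0).
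\end{gather*}
The function $\Phi$ is analytic, and it is not constant because $\hat\Phi(\ell)=\varpi Q\hat g(\ell)$. So $\Phi\notin2\pi\Z$ almost everywhere, and the Ces\`aro means of $\|e^{in\Phi}-1\|_0^2$ tend to $2$. Hence the limit above is at least $1$ for some $n$. The estimate with $\delta=0$ would give $1\le C(\varpi/2\ell)^k$, which is false for large $\ell$.
\end{proof}

\appendix
\section{Lie polynomials and vector fields}

\begin{lemma}\label{lie}
Let $q\ge1$ and $0\ne\f Z\in\Lf_{j,q}$.
\begin{itemize}
\item[(i)] We have $[\f h,\f Z]\ne0$.
\item[(ii)] There is a vector field $v$ on $\T^{q+2}$, whose coefficients are real trigonometric polynomials, such that $z=\f Z(\partial_1,v)$ has a Fourier coefficient $\hat z(\ell)\ne0$. If $\f Z\notin[\f h,\Lf_{j-1,q}]$, one can take $\ell_1=0$. If $q\le2$, any $\T^d$ can be used.
\end{itemize}
\end{lemma}
\begin{proof}
We use Lazard's elimination (see \cite{Reu}). Let $\f b_i=\ad_{\f h}^i\f b$. By the Jacobi identity, $\f Z$ is a Lie polynomial of degree $q$ in the $\f b_i$. The products $\f b_{i_1}\cdots\f b_{i_q}$ are linearly independent, since their lexicographically first words $\f h^{i_1}\f b\cdots\f h^{i_q}\f b$ are distinct. Replacing each product by $\omega_1^{i_1}\cdots\omega_q^{i_q}$ turns $\f Z$ into a homogeneous polynomial $F(\omega)\ne0$. It turns $\ad_{\f h}$ into the multiplication by $\Sigma=\omega_1+\dots+\omega_q$. This proves (i).

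Suppose that $\Sigma$ divides $F$. Then $\f Z=[\f h,\f Y]$, where $\f Y$ is a combination of such products. The linear map
\[
\pi:\ \f b_{i_1}\cdots\f b_{i_q}\mapsto\tfrac1q[\f b_{i_1},[\dots,[\f b_{i_{q-1}},\f b_{i_q}]\dots]]
\]
commutes with $\ad_{\f h}$. It fixes Lie polynomials, by the Dynkin--Specht--Wever theorem \cite{Reu}. So $\f Z=[\f h,\pi\f Y]\in[\f h,\Lf_{j-1,q}]$. We can therefore choose $\omega\in\Z^q$ with $F(\omega)\ne0$, and with $\Sigma=0$ if $\f Z\notin[\f h,\Lf_{j-1,q}]$.

Use coordinates $(x_1,y_0,\dots,y_q)$. The fields $y_a\partial_{y_b}$ have the same commutation relations as the elementary matrices. Take a smooth complex field $v$ equal to $\sum_{l=1}^qe^{i\omega_lx_1}y_{l-1}\partial_{y_l}$ near $y=0$. Multiplying the corresponding matrices, we find
\[
z=F(i\omega)e^{i\Sigma x_1}y_0\partial_{y_q}\qquad\text{near }y=0 .
\]
Hence $\hat z(\ell)\ne0$ for some $\ell$ with $\ell_1=\Sigma$. For $q\le2$ we may instead take $v=\sum_le^{i\omega_lx_1}\partial_1$. This gives $z=F(i\omega)e^{i\Sigma x_1}\partial_1$ if $q=1$. If $q=2$, it gives $z=i(\omega_2-\omega_1)F(i\omega)e^{i\Sigma x_1}\partial_1$, which is nonzero because $F$ is then antisymmetric.

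Finally, $v\mapsto\hat z(\ell)$ is a polynomial map, continuous for the $C^\infty$ topology. If it vanished on real trigonometric fields, it would vanish on complex ones, and by density on all smooth fields. This proves (ii).
\end{proof}

\end{document}
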